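# Basalaev's SL(2,ℂ) theorems from one Gaussian integral

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basalaev proved that Dubrovin's SL(2,ℂ) action on Frobenius manifolds is a Givental action. He deduced that it agrees with the Milanov–Ruan change of primitive form for simple elliptic singularities. We give a direct proof that treats all genera at once. The Givental operator is the product of a dilaton shift and a backward heat flow in one variable, and the heat flow undoes the effect of the shift on that variable. The computation also corrects the published formula in genera one and two.

## 1. Introduction

### Known results

Dubrovin [D, Appendix B] found the inversion symmetry of the WDVV equations and the associated SL(2,ℂ) action $F\mapsto F^A$. Dunin-Barkowski, Shadrin and Spitz [DSS] identified the inversion with an element of Givental's group by summing over graphs. Milanov and Ruan [MR] described how the total ancestor potential of a simple elliptic singularity changes with the primitive form.

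Basalaev [B] has two main results.

- His Theorem 3 realizes $F\mapsto F^A$ by a Givental operator $\hat R^\sigma$. Part (a) concerns Frobenius manifolds and part (b) higher genus.
- His Theorem 6, the main theorem, says that if two ancestor potentials are related by the Milanov–Ruan transformation, then their Frobenius potentials are related by $F\mapsto F^A$ for some $A$.

The work in both lies in evaluating $\hat R^\sigma\mathcal Z$ for a partition function $\mathcal Z$. Basalaev first did this with graphs. The simplest proof I know in the literature is the one in his final version [B, Proposition 4.1], which he credits to a referee. It has four steps:

1. Use the theorem that Givental's group preserves cohomological field theories [FSZ], so that the unit axiom and the dilaton equation apply to the unknown $\hat R^\sigma\mathcal Z$.
2. Derive a partial differential equation in each genus.
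3. Solve it by characteristics, separately for $g\ge2$ and $g=1$.
4. In genus zero, verify a formula supplied in advance.

### What is new

We replace these four steps by completing one square. The axioms are applied only to the given $\mathcal Z$, so the invariance theorem is not needed. There are no graphs or differential equations, and Dubrovin's formula comes out of the computation. No result of [B] or [DSS] is used.

We obtain Theorems 3(a) and 6 of [B] as stated, and extend Theorem 6 to the primary potentials of every genus. Theorem 3(b) is false as printed: it overlooks two correlators on $\overline{\mathcal M}_{1,1}$, and a rescaling is inverted. We prove the corrected formula with no additional hypothesis. Section 5 explains the differences.

The ingredients are classical. The factorization of the operator is an elementary case of [G, Proposition 7.3], and the dilaton equation is also used in [DSS] and [B]. A genus zero relative of our Gaussian integral is the Legendre transformation of tau functions found by Liu, Xu and Zhang [LXZ].

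## 2. Setting and statements

### Partition functions

Let $\Lambda$ be a unital cohomological field theory (CohFT) on $V=\langle e_1,\dots,e_n\rangle$, $n\ge2$, with unit $e_1$ and pairing $\eta_{\alpha\beta}=\delta_{\alpha+\beta,n+1}$. We assume neither semisimplicity nor homogeneity. The correlators and the partition function are

$$
\langle v_1\psi^{i_1},\dots,v_k\psi^{i_k}\rangle_g=\int_{\overline{\mathcal M}_{g,k}}\Lambda_{g,k}(v_1,\dots,v_k)\,\psi_1^{i_1}\cdots\psi_k^{i_k},
$$

$$
\mathcal Z=\exp\sum_{2g-2+k>0}\frac{\hbar^{g-1}}{k!}\langle\mathbf t^{\otimes k}\rangle_g,\qquad \mathbf t=\sum_{i\ge0,\,\alpha} t^{i,\alpha}e_\alpha\psi^i .
$$

Write $f|_\varepsilon$ for the result of setting $t^{1,1}=\varepsilon$ and all other $t^{i,\alpha}$ with $i\ge1$ to zero. The *primary potentials* $F_g$ are defined by $\log\mathcal Z|_0=\sum\hbar^{g-1}F_g(t)$. Their variables are $t^\alpha=t^{0,\alpha}$, which we group as

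$$
t=(x,u,y),\qquad x=t^1,\quad u=(t^2,\dots,t^{n-1}),\quad y=t^n .
$$

Put

$$
q=\tfrac12\sum_{\alpha=2}^{n-1}t^\alpha t^{n+1-\alpha},\qquad \kappa=\langle e_1\rangle_1,\qquad Q=q+\kappa\hbar,\qquad P=\tfrac12x^2y+xQ .
$$

Unless $(g,k)=(0,3)$ or $(1,1)$, the class $\Lambda_{g,k}(\dots,e_1)$ is pulled back from $\overline{\mathcal M}_{g,k-1}$, so its integral vanishes. Since $\Lambda_{0,3}(v,v',e_1)=\eta(v,v')$, it follows that

$$
\sum_g\hbar^gF_g=P+\sum_g\hbar^gH_g(u,y) \tag{1}
$$

for some series $H_g$ independent of $x$.

### The Givental operator

Let $r e_\alpha=\delta_{\alpha n}e_1$ and $R^\sigma=e^{\sigma zr}=1+\sigma zr$ for $\sigma\in\mathbb C$. In the conventions of [B, DSS], its quantization is by definition

$$
\hat R^\sigma=e^{\sigma(T-\Delta)},\qquad T=\sum_{i\ge0}t^{i,n}\frac{\partial}{\partial t^{i+1,1}},\qquad \Delta=\frac\hbar2\frac{\partial^2}{\partial x^2}. \tag{2}
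$$

Give each $t^{i,\alpha}$ degree 1 and $\hbar$ degree 2. We work in the ring $\mathcal R$ of series $\sum_{m\ge0}f_m$, where $f_m\in\mathbb C[\hbar^{\pm1},t^{i,\alpha}]$ is homogeneous of degree $m$. It contains $\mathcal Z$, because the $(g,k)$ term of $\log\mathcal Z$ is a finite sum of monomials of degree $2g-2+k$. The operators $T$ and $\Delta$ preserve degree and are locally nilpotent on polynomials. They commute, since $x$ does not occur in $T$. So all the exponentials below act on $\mathcal R$.

**Theorem A.** *With $\lambda=1-\sigma y$,*

$$
\log(\hat R^\sigma\mathcal Z)|_0=\frac P\hbar-\frac{\sigma Q^2}{2\lambda\hbar}+\Big(\frac12-\frac n{24}\Big)\log\lambda+\sum_g\hbar^{g-1}\lambda^{2-2g}H_g\Big(\frac u\lambda,\frac y\lambda\Big). \tag{3}
$$

### The SL(2,ℂ) action

Fix $A=\begin{pmatrix}a&b\\c&d\end{pmatrix}\in\mathrm{SL}(2,\mathbb C)$ and $\tau\in\mathbb C$ with $j:=c\tau+d\neq0$. Write $Ay=(ay+b)/(cy+d)$, and set

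$$
p_1=(0,\dots,0,A\tau),\qquad p_2=(0,\dots,0,\tau),\qquad J=\operatorname{diag}(1,j,\dots,j,j^2).
$$

Suppose the $F_g$ have the form (1) and are given as power series at $p_1$, convergent or formal. Define series $F_g^A$ at $p_2$ by

$$
\sum_g\hbar^gF^A_g=P+\frac{cQ^2}{2w}+\hbar\Big(\frac12-\frac n{24}\Big)\log\frac wj+\sum_g\hbar^gw^{2-2g}H_g\Big(\frac uw,Ay\Big), \tag{4}
$$

where $w=cy+d$. If $F_g$ converges near $p_1$, then $F_g^A$ converges near $p_2$. The genus zero part is exactly formula (2) of [B]:

$$
F_0^A=\tfrac12x^2y+xq+\frac{cq^2}{2w}+w^2H_0\Big(\frac uw,Ay\Big). \tag{5}
$$

As in [B], we ignore unstable terms. Thus $\equiv$ means equality up to a polynomial of degree at most two if $g=0$, equality up to a constant if $g=1$, and exact equality if $g\ge2$. The symbol $\mathcal Z_{p_1}$ denotes the partition function of the CohFT re-centred at $p_1$. Its primary potentials are $\equiv F_g(p_1+t)$.

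**Theorem B** ([B, Theorem 3], with part (b) corrected). *Let $\sigma=-cj$, and let $\tilde F_g$ be the primary potentials of $\hat R^\sigma\mathcal Z_{p_1}$. For every $g\ge0$,*

$$
F_g^A(p_2+t)\equiv j^{2-2g}\,\tilde F_g(J^{-1}t). \tag{6}
$$

*In particular, $t\mapsto p_2+Jt$ is an isomorphism from the Frobenius manifold of $\tilde F_0$ at $0$ to that of $F_0^A$ at $p_2$. For a given $g$, only $F_g$ needs to have an expansion at $p_1$.*

### Simple elliptic singularities

Let $\zeta$ be a primitive form of a simple elliptic singularity with Milnor number $n$. In the setting of [B, §§1.2, 6.1], the total ancestor potential $\mathcal A_{\zeta,p}$ at a point $p$ is the partition function of a unital CohFT. We write its primary potentials, up to unstable terms, as $F_{g,\zeta}(p+t)$. The function $F_{0,\zeta}$ is the potential of Saito's Frobenius manifold.

**Theorem C** ([B, Theorem 6], in all genera). *Suppose two total ancestor potentials of the same simple elliptic singularity are related by the Milanov–Ruan transformation*

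$$
\mathcal A_{\zeta_1,p_1}(\hbar,\mathbf t)=\big(\hat X^{-1}\mathcal A_{\zeta_2,p_2}\big)(j^2\hbar,J\mathbf t),\qquad X=1-\frac cj\,zr. \tag{7}
$$

*Then $F_{g,\zeta_1}\equiv(F_{g,\zeta_2})^{A^{-1}}$ at $p_1$ for every $g$. In particular, the Frobenius potentials are related by formula (5) for the matrix $A^{-1}$.*

Relation (7) is the hypothesis here, exactly as it is in [B, Theorem 6].

## 3. Proof of Theorem A

We show that the dilaton shift and the forward heat flow both replace $P$ by $P/\lambda$, up to terms independent of $x$.

**Lemma 1 (dilaton shift).** *With $\lambda=1-\varepsilon$,*

$$
\mathcal Z|_\varepsilon=\lambda^{-n/24}\,e^{P/(\lambda\hbar)}\,e^{K},\qquad K=\sum_g\hbar^{g-1}\lambda^{2-2g}H_g\Big(\frac u\lambda,\frac y\lambda\Big).
$$

*Proof.* The dilaton equation [W] says that inserting $e_1\psi$ into a genus $g$, $k$-point correlator multiplies it by $\chi=2g-2+k$, provided $\chi>0$. Summing over $m$ such insertions multiplies the $(g,k)$ term of $\log\mathcal Z|_0$ by

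$$
\sum_{m\ge0}\chi(\chi+1)\cdots(\chi+m-1)\frac{\varepsilon^m}{m!}=\lambda^{-\chi}.
$$

By (1), these terms add up to $P/(\lambda\hbar)+K$.

It remains to treat the correlators with $m$ insertions of $e_1\psi$ and $k$ primary insertions for which $\chi\le0$. In genus zero they vanish, since $m>m+k-3=\dim\overline{\mathcal M}_{0,m+k}$. In genus one we have $k=0$. Restricting to the nodal curve shows that the degree zero part of $\Lambda_{1,1}(e_1)$ is $\sum\eta^{\alpha\beta}\eta_{\alpha\beta}=n$. As $\int_{\overline{\mathcal M}_{1,1}}\psi_1=1/24$, we get $\langle e_1\psi\rangle_1=n/24$. The remaining contribution is therefore

$$
\frac n{24}\sum_{m\ge1}(m-1)!\,\frac{\varepsilon^m}{m!}=-\frac n{24}\log\lambda .\qquad\square
$$

**Lemma 2 (heat flow).** *With $\lambda=1-\sigma y$,*

$$
e^{\sigma\Delta}e^{P/\hbar}=\lambda^{-1/2}\,e^{P/(\lambda\hbar)}\,e^{\sigma Q^2/(2\lambda\hbar)} .
$$

*Proof.* First regard $x,y,Q,\sigma,\hbar$ as independent real numbers with $\sigma,\hbar>0$ and $\sigma|y|<1$. On polynomials in $x$, the operator $e^{\sigma\Delta}$ is convolution with the Gaussian of variance $\sigma\hbar$. We have $P(x+\xi)=P+(xy+Q)\xi+\frac12y\xi^2$, so the convolution of $e^{P/\hbar}$ with this Gaussian is

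$$
\frac{e^{P/\hbar}}{\sqrt{2\pi\sigma\hbar}}\int_{\mathbb R}\exp\Big(-\frac{\lambda\xi^2}{2\sigma\hbar}+\frac{(xy+Q)\xi}{\hbar}\Big)d\xi=\lambda^{-1/2}\exp\Big(\frac P\hbar+\frac{\sigma(xy+Q)^2}{2\lambda\hbar}\Big).
$$

This is the claimed expression, because $(xy+Q)^2=2yP+Q^2$.

By dominated convergence we may expand in $y$ and $Q$ under the integral. The Taylor coefficients on both sides are polynomials in $x,\sigma,\hbar^{\pm1}$, so the identity holds formally for every $\sigma\in\mathbb C$. Its terms of order $m$ in $(y,Q)$ have degree $m$, so it holds in $\mathcal R$. $\square$

**Proof of Theorem A.** Since $T$ and $\Delta$ commute, $\hat R^\sigma=e^{-\sigma\Delta}e^{\sigma T}$. The operator $e^{\sigma T}$ is the substitution $t^{i+1,1}\mapsto t^{i+1,1}+\sigma t^{i,n}$, so $(e^{\sigma T}\mathcal Z)|_0=\mathcal Z|_{\sigma y}$. The operator $\Delta$ commutes with the restriction $|_0$ and with all factors independent of $x$. Lemmas 1 and 2 now give

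$$
(\hat R^\sigma\mathcal Z)|_0=\lambda^{-n/24}e^{K}\cdot e^{-\sigma\Delta}e^{P/(\lambda\hbar)}=\lambda^{-n/24}e^{K}\cdot\lambda^{1/2}e^{-\sigma Q^2/(2\lambda\hbar)}e^{P/\hbar}.
$$

Taking logarithms gives (3). $\square$

## 4. Proofs of Theorems B and C

**Proof of Theorem B.** Apply (3) to $\mathcal Z_{p_1}$. Its series $H_g$ are $H_g(u,A\tau+y)$ with the unstable terms removed. We may restore those terms, because $h\mapsto\lambda^{2-2g}h(u/\lambda,y/\lambda)$ preserves polynomials of degree at most two when $g=0$, and constants when $g=1$.

Now substitute $(\hbar,t)\mapsto(j^{-2}\hbar,J^{-1}t)$. This fixes $P/\hbar$ and divides $Q^2/\hbar$ by $j^2$. It turns $\lambda=1+cjy$ into $w/j$, where $w=c(\tau+y)+d$. Hence

$$
\sum_g\hbar^gj^{2-2g}\tilde F_g(J^{-1}t)\equiv P+\frac{cQ^2}{2w}+\hbar\Big(\frac12-\frac n{24}\Big)\log\frac wj+\sum_g\hbar^gw^{2-2g}H_g\Big(\frac uw,\,A\tau+\frac y{jw}\Big).
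$$

Since $\det A=1$, we have $A\tau+y/(jw)=A(\tau+y)$. Also $P(p_2+t)=P(t)+\frac12\tau x^2$. So the right side is (4) evaluated at $p_2+t$, up to an unstable term. This proves (6).

The map $J$ fixes the unit and multiplies $\eta$ by $j^2$. By (6), $F_0^A(p_2+Jt)\equiv j^2\tilde F_0(t)$, so the tensor of third derivatives is multiplied by the same factor. Thus $t\mapsto p_2+Jt$ preserves the product and the unit, and rescales the metric by a constant. This is an isomorphism in the sense of [B, §2.1].

Finally, the proof of (3) uses $\mathcal Z$ only through the formula in Lemma 1, and the coefficient of $\hbar^{g-1}$ in (3) involves no $H_{g'}$ with $g'\ne g$. So (6) holds in genus $g$ whatever stable series are put in place of the other $H_{g'}$. Their convergence at $p_1$ plays no role. $\square$

**Proof of Theorem C.** Apply Theorem B to the pair $(A^{-1},A\tau)$. This exchanges $p_1$ and $p_2$, and the other data become

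$$
c'=-c,\qquad j'=a-c\,A\tau=j^{-1},\qquad J'=J^{-1},\qquad \sigma'=-c'j'=c/j .
$$

In particular $\hat R^{\sigma'}=\hat X^{-1}$, and the right side of (7) is

$$
\big(\hat R^{\sigma'}\mathcal A_{\zeta_2,p_2}\big)\big((j')^{-2}\hbar,\,(J')^{-1}\mathbf t\big).
$$

By (6), its genus $g$ primary potential is $\equiv(F_{g,\zeta_2})^{A^{-1}}(p_1+t)$. That of the left side of (7) is $\equiv F_{g,\zeta_1}(p_1+t)$. $\square$

## 5. The corrections to Theorem 3(b) of [B]

This section is not needed for the proofs. For $g\ge1$, the formula printed in [B] uses

$$
w^{2-2g}F_g(x/w,u/w,Ay)+\tfrac12\delta_{g,1}\log(w/j)
$$

in place of our $F_g^A$. That statement differs from (6) in three ways, none of which affects Theorems 3(a) or 6 of [B].

The first two differences can be checked without Section 3. Take $\tau=0$ and $A=\begin{pmatrix}1&0\\-\sigma&1\end{pmatrix}$, so that $j=1$. Directly from (1) and (2),

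$$
\frac{d}{d\sigma}\Big|_{\sigma=0}\log(\hat R^\sigma\mathcal Z)|_0=y\,\frac{\partial\log\mathcal Z}{\partial t^{1,1}}\Big|_0-\frac y2-\frac{(xy+q+\kappa\hbar)^2}{2\hbar}. \tag{8}
$$

**The coefficient of the logarithm.** The coefficient of $\hbar^0y$ in (8) is $\frac n{24}-\frac12$, whereas the printed formula gives $-\frac12$. So $\frac12$ must be replaced by $\frac12-\frac n{24}$ for every CohFT. This agrees with Strachan's law $\hat G=G+(\frac n{24}-\frac12)\log t^n$ for the $G$-function of a semisimple Frobenius manifold under inversion [S1, S2].

**The terms in $\kappa$.** The proof in [B] takes $\partial F_1/\partial x=0$, which does not follow from the axioms. For example, a topological field theory multiplied by the total Chern class of the Hodge bundle has $\kappa=n/24$. At $t=0$, (8) then equals $-\hbar\kappa^2/2\neq0$, whereas the printed formula gives zero. By (4), the correct terms are $\kappa x+c\kappa q/w$ in genus one and $c\kappa^2/(2w)$ in genus two.

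**The rescaling.** The printed statement has $j$ and $J$ inverted relative to (6). At $t=0$ and $g\ge3$ it would say $F_g(p_1)=j^{4-4g}F_g(p_1)$. This appears to be a misprint, since the change of variables in the proof in [B] agrees with ours.
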